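\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tp}{\tilde p}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}

\title[4G Theorem for spectrally positive L\'evy processes]{4G Theorem for spectrally positive L\'evy processes and its optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 4G inequality serves to estimate Schr\"odinger perturbations which are not comparable with the original transition density. Among subordinators it has been known for the $1/2$-stable and inverse Gaussian ones. We give a necessary and sufficient condition for 4G in the class of spectrally positive pure-jump L\'evy processes whose L\'evy density is an exponential times a doubling function. It follows that 4G holds for all stable and tempered stable subordinators, which solves a problem of Bogdan, Butko and Szczypkowski, and that it fails for the gamma subordinator. In the absence of tempering we prove that, for dilation parameters $a<b$ close enough to each other, the optimal constant is $b/(b-a)$, whatever the process. For the inverse Gaussian subordinator it is $(b/(b-a))^2$.
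\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

Adding a function $q\geq0$ to the generator of a transition density $p$ produces a larger transition density $\tp$, and a basic question is how much larger it can be. If $p$ satisfies the 3G inequality, then Kato-type conditions on $q$ make $\tp$ and $p$ comparable in bounded time \cite{BHJ,BJS}; see \cite{GKS} for symmetric jump processes beyond 3G. For subordinators, comparability is lost as soon as $q$ is time-independent and unbounded \cite[Section~3]{BBS}. One may then try to majorize $\tp$ by a dilation of $p$. This method was developed by Bogdan and Szczypkowski \cite{BS}, following Zhang \cite{Z}. It applies to Kato-type potentials once we have the 4G inequality \eqref{eq:4G} below, which links the dilations with parameters $a$, $b$ and $b-a$.

For the Gaussian kernel in $\RR^d$, 4G was proved in \cite{BS} with the optimal constant, equal to $(1-a/b)^{-d}$ when $a/b$ is close to $1$. Bogdan, Butko and Szczypkowski \cite{BBS} proved 4G for the $1/2$-stable and inverse Gaussian subordinators, with constant $(1-a/b)^{-3}$ for such $a/b$. Their proof expresses the density through the Gaussian kernel in $\RR^3$. They expected 4G to hold in much greater generality, and left it open for the $\alpha$-stable subordinators with $\alpha\neq1/2$. We know of no later progress on this question.

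In this paper we characterize 4G for the processes with L\'evy density \eqref{eq:nu} (Theorem~\ref{thm:4G}). The inequality turns out to be true for every stable and tempered stable subordinator and for every totally skewed stable process. It is false for the gamma subordinator, for tempered stable processes of index $\alpha\geq1$, and for subordinators with power tails of index at least $2$. We then find the optimal constant for $a/b$ close to $1$. Without tempering it always equals $(1-a/b)^{-1}$ (Theorem~\ref{thm:opt}), and for the inverse Gaussian subordinator it equals $(1-a/b)^{-2}$ (Proposition~\ref{prop:IG}). For stable subordinators we also obtain its order for all $a<b$ (Corollary~\ref{cor:order}). We make no claim about L\'evy measures not of the form \eqref{eq:nu}, and we do not compute the constant for general tempered processes or for $a/b$ far from $1$.

Our tools are exponential tilting near the saddle point and separation of large jumps. Both are classical, and they underlie the density estimates for subordinators in \cite{CKKW,GLT,CK} and for spectrally positive processes in \cite{Le}. Lemma~\ref{lem:dens} overlaps with those estimates. We prove it because we need it uniformly over all tilts, and without lower scaling at infinity in the tempered case.

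The paper is organized as follows. The rest of this section fixes the notation. In Section~\ref{sec:4G} we state the 4G Theorem, prove the inequality and apply it to Schr\"odinger perturbations. Section~\ref{sec:nec} shows that our conditions are necessary, and Section~\ref{sec:opt} deals with the constant. Two technical lemmas are proved in Section~\ref{sec:app}.

\medskip

Throughout, $X$ is a L\'evy process on $\RR$ with no Gaussian part and arbitrary drift. Its L\'evy measure is infinite and has the density
\begin{equation}\label{eq:nu}
\nu(y)=e^{-\theta y}n(y)\mathbf 1_{y>0},\qquad\text{where }\theta\geq0,\quad 0<n(y)\asymp n(r)\ \text{ for }0<r\leq y\leq 2r.
\end{equation}
The constants $c$, $C$ and those implicit in $\lesssim$ and $\asymp$ may depend on $\nu$ and on parameters declared fixed. They never depend on points of space-time or on the scale $r$. We let $1/\theta=\infty$ if $\theta=0$.

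By \cite[Theorem~27.7]{Sato}, $X_t$ has a density $p(t,\cdot)$. We take it finite, and continuous whenever possible. For $c>0$ and $s<t$ we define
\[
\rho_c(s,x,t,y)=c\,p(c(t-s),c(y-x)),
\]
the transition density of $X_{ct}/c$. Given $0<a<b$, the \emph{4G inequality} reads
\begin{equation}\label{eq:4G}
\rho_b(s,x,u,z)\rho_a(u,z,t,y)\leq D\big[\rho_{b-a}(s,x,u,z)\vee\rho_a(u,z,t,y)\big]\rho_a(s,x,t,y),
\end{equation}
for all $s<u<t$ and $x,z,y\in\RR$. We put
\[
\kappa=(b-a)/a,\qquad A=a(u-s,z-x),\qquad B=a(t-u,y-z),\qquad S=A+B.
\]
If $p(B)>0$, then \eqref{eq:4G} says that at least one of the following holds:
\begin{align}
(1+\kappa)\,p((1+\kappa)A)\,p(B)&\leq D\kappa\,p(\kappa A)\,p(S),\label{eq:alt1}\\
(1+\kappa)\,p((1+\kappa)A)&\leq D\,p(S).\label{eq:alt2}
\end{align}

For $\lambda>0$, and for $\lambda=\theta$, we let $\psi(\lambda)=\log\EE e^{(\theta-\lambda)X_1}$, which is finite, and
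\[
\ell_\lambda(\xi)=(\theta-\lambda)x-t\psi(\lambda),\qquad p^\lambda(\xi)=e^{\ell_\lambda(\xi)}p(\xi),\qquad \xi=(t,x).
\]
Thus $p^\theta=p$. For $\lambda>0$, $p^\lambda$ is the density of the Esscher transform of $X$ \cite[Section~33]{Sato}, which has L\'evy density $e^{-\lambda y}n(y)$ and mean $tm(\lambda)$, where $m=-\psi'$. Since $\ell_\lambda$ is linear, \eqref{eq:alt1} does not change when $p$ is replaced by $p^\lambda$.

The function $m$ decreases to $m(\infty)$, which is the drift if $X$ has bounded variation and is $-\infty$ otherwise. So $p$ is carried by the convex cone $\cC=\{(t,x):t>0,\ x>tm(\infty)\}$. For $\xi=(t,x)\in\cC$ we denote by $\lambda(\xi)$ the unique solution $\lambda>0$ of
\begin{equation}\label{eq:saddle}
x=tm(\lambda)+1/\lambda.
\end{equation}
The function $\mu\mapsto\ell_\mu(\xi)$ is concave and has derivative $-1/\lambda(\xi)$ at $\lambda(\xi)$. Hence
\begin{equation}\label{eq:conc}
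\ell_\mu(\xi)\leq\ell_{\lambda(\xi)}(\xi)+1\qquad\text{for all }\mu.
\end{equation}

We now rescale. Given $\lambda>0$ we let $r=1/\lambda$, $\beta=\theta r-1\geq-1$, and
\[
k(u)=e^{-u}\frac{n(ru)}{n(r)},\qquad \Sigma=\int_0^\infty u^2k(u)\,du,\qquad H=\int_0^\infty(e^{-\beta u}-1+\beta u)k(u)\,du.
\]
By \eqref{eq:nu} there is $d\geq1$ such that
\begin{equation}\label{eq:k}
(u\wedge u^{-1})^de^{-u}\lesssim k(u)\lesssim(u\vee u^{-1})^de^{-u},\qquad u>0.
\end{equation}
Let $(Y_v)_{v\geq0}$ be the centered pure-jump L\'evy process with L\'evy density $k$, and let $f(v,\cdot)$ be the density of $Y_v$. The \emph{coordinates at $\lambda$} of $\xi=(t,x)$ are
\[
v=t\,r\,n(r),\qquad y=(x-tm(\lambda))/r.
\]
They are linear in $\xi$, and we write $\xi=\co vy$, $f(\xi)=f(v,y)$, $A=\co{v_A}{y_A}$, and so on. In these coordinates,
\begin{equation}\label{eq:coord}
p^\lambda(\xi)=\lambda f(v,y),\qquad \ell_\lambda(\xi)=L(\xi):=vH+\beta y.
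\end{equation}
The coefficient of $v$ is identified by $\EE e^{-\beta Y_v}=e^{vH}$. Note that $\xi=\co w1$ for some $w>0$ in the coordinates at $\lambda(\xi)$. For any $\lambda>0$, \eqref{eq:4G} is equivalent to
\begin{equation}\label{eq:4Gf}
(1+\kappa)f((1+\kappa)A)f(B)\leq D\big[\kappa f(\kappa A)\vee f(B)e^{\kappa L(A)-L(B)}\big]f(S).
\end{equation}

\section{4G inequality for spectrally positive L\'evy processes}\label{sec:4G}

We consider two conditions on the L\'evy density, the second being void if $\theta=0$:
\begin{align}
\int_0^\infty\Big(1\wedge\frac{y^2}{r^2}\Big)\nu(y)\,dy&\lesssim r\,n(r),&&0<r<1/\theta,\label{eq:C1}\\
\int_{1/\theta}^r y\,n(y)\,dy&\lesssim r^2n(r),&&1/\theta<r<\infty.\label{eq:C2}
\end{align}

\begin{theorem}[4G]\label{thm:4G}
Under \eqref{eq:nu} the following are equivalent.
\begin{enumerate}
\item[(i)] $p$ is continuous, and for all $0<a<b$ there is $D<\infty$ such that \eqref{eq:4G} holds.
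\item[(ii)] \eqref{eq:4G} holds for some $0<a<b$, some $D<\infty$ and some version of $p$.
\item[(iii)] \eqref{eq:C1} and \eqref{eq:C2} hold.
\end{enumerate}
In this case, for all $0<a<b$ there is $C$ such that $\rho_b\leq C\rho_a$.
\end{theorem}

\begin{example}
(a) Let $n(y)=cy^{-1-\alpha}$ with $0<\alpha<2$. Then \eqref{eq:C1} holds, and for $\theta>0$, \eqref{eq:C2} holds exactly when $\alpha<1$. So 4G is true for all spectrally positive stable processes and all tempered stable subordinators. It is false for the tempered processes with $\alpha\geq1$.

(b) The gamma subordinator has $n(y)=1/y$ and $\theta=1$. It violates \eqref{eq:C1}, hence also 4G, for every choice of $a<b$.

(c) Let $0<\alpha<1$, $n(y)=y^{-1-\alpha}$ for $y\leq1$, and $n(y)=y^{-1-\alpha'}$ for $y>1$. If $\theta=0$ and $\alpha'>0$, then 4G is equivalent to $\alpha'<2$. If $\theta>0$ and $\alpha'\in\RR$, then it is equivalent to $\alpha'<1$.
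\end{example}

In this section we prove that (iii) implies (i). The first lemma rephrases (iii); it is proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:scal}
Condition {\rm(iii)} holds if and only if $H\lesssim1+\theta r$ for all $r>0$. In this case $\Sigma\asymp1$, and there is $\gamma\in(0,1]$ such that for $0<\eta\leq1$:
\begin{enumerate}
\item[(a)] $\int_0^\eta u^2k(u)\,du\lesssim\eta^\gamma$;
\item[(b)] if $\beta\leq1$, then $\beta^2\lesssim H\lesssim1$ and $\int_\eta^{2\eta}k(u)\,du\gtrsim\eta^{-\gamma}$;
\item[(c)] if $\beta>1$, then $H\asymp\beta$ and $\int_0^\eta u(1\wedge\beta u)k(u)\,du\lesssim\eta^\gamma$.
\end{enumerate}
\end{lemma}

For the rest of this section we assume (iii). If $\beta\leq1$, then (b) and \eqref{eq:k} give
\begin{equation}\label{eq:Re}
\int_0^\infty(1-\cos zu)k(u)\,du\gtrsim z^2\wedge|z|^\gamma,\qquad z\in\RR.
\end{equation}
By Fourier inversion $f$ is then continuous, and bounded for each $v$. By \eqref{eq:coord}, $p$ is continuous, vanishes outside $\cC$ and satisfies the Chapman--Kolmogorov equations everywhere. In turn, $f$ is continuous for every $r$. We denote
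\[
G(v,y)=v\,(1+v+y^2)^{-3/2}.
\]
The next lemma is also proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:dens}
{\rm(a)} $f(v,1)\gtrsim G(v,1)$ for all $v>0$.

{\rm(b)} Fix $\varepsilon>0$. Then $f(v,y)\lesssim G(v,y)$, provided that either $\beta\leq1$ and $v+y^2\geq\varepsilon$, or $\beta>1$ and $vH+\beta y\geq\varepsilon\beta(1+v)$.
\end{lemma}

We mostly use it in the following form. Fix $M\geq1$ and $\varepsilon>0$, and let $S=\co w1$ and $\xi=\co vy$ with $0<v\leq Mw$. Then
\begin{equation}\label{eq:key}
f(\xi)\lesssim f(S)\quad\text{if}\quad
\begin{cases}
v+y^2\geq\varepsilon(1+w),&\text{in case }\beta\leq1,\\
L(\xi)\geq\varepsilon L(S),&\text{in case }\beta>1.
\end{cases}
\end{equation}
Indeed, if $\beta>1$, then $L(S)\asymp\beta(1+w)$, so the assumption yields $L(\xi)\gtrsim\beta(1+v)$ and $v+|y|\gtrsim1+w$. In both cases Lemma~\ref{lem:dens}(b) applies and $1+v+y^2\gtrsim1+w$. Therefore $f(\xi)\lesssim G(v,y)\lesssim G(w,1)\lesssim f(S)$.

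\begin{lemma}\label{lem:dil}
Fix $M\geq1$. Then $p^\mu(s\xi)\lesssim p^\mu(\xi)$, uniformly in $1\leq s\leq M$, $\xi\in\cC$ and $\mu\in(0,\infty)\cup\{\theta\}$.
\end{lemma}
\begin{proof}
For $\mu=\lambda:=\lambda(\xi)$ this is \eqref{eq:key}, applied to the points $\co w1$ and $\co{sw}s$. Passing from $\lambda$ to $\mu$ multiplies the ratio $p^\lambda(s\xi)/p^\lambda(\xi)$ by $e^{(s-1)(\ell_\mu-\ell_\lambda)(\xi)}$. By \eqref{eq:conc} this factor is at most $e^{M-1}$.
\end{proof}

The following dichotomy is the core of the proof.

\begin{lemma}\label{lem:dich}
Fix $\kappa>0$. Let $A,B\in\cC$, $S=A+B$ and $\lambda=\lambda(S)$. Then
\[
p^\lambda(B)\lesssim p^\lambda(S)\qquad\text{or}\qquad p((1+\kappa)A)\lesssim p(S).
\]
\end{lemma}
\begin{proof}
We use the coordinates at $\lambda$, in which $S=\co w1$ and $v_A,v_B<w$. By \eqref{eq:coord},
\begin{equation}\label{eq:ratio}
\frac{p((1+\kappa)A)}{p(S)}=\frac{f((1+\kappa)A)}{f(S)}\,e^{(1+\kappa)L(B)-\kappa L(S)}.
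\end{equation}

Let $\beta>1$. If $(1+\kappa)L(B)\geq\kappa L(S)$, then $f(B)\lesssim f(S)$ by \eqref{eq:key}. Otherwise the exponent in \eqref{eq:ratio} is negative and $L((1+\kappa)A)>L(S)$. Then \eqref{eq:key} shows that \eqref{eq:ratio} is bounded.

Let $\beta\leq1$, and let $\varepsilon\in(0,1/4]$. If $v_B+y_B^2\geq\varepsilon(1+w)$, then $f(B)\lesssim f(S)$ by \eqref{eq:key}. Suppose the contrary. Since $y_A+y_B=1$, we have $y_A^2+y_B^2\geq1/2$. Hence $v_A+y_A^2\geq(1+w)/4$, and $f((1+\kappa)A)\lesssim f(S)$. By Lemma~\ref{lem:scal}(b),
\[
L(B)\leq v_BH+1+\beta^2y_B^2\leq C\varepsilon wH+C,\qquad L(S)\geq wH-1,
\]
with $C$ independent of $\varepsilon$. We choose $\varepsilon$ so that $(1+\kappa)C\varepsilon\leq\kappa$. Then the exponent in \eqref{eq:ratio} is bounded above.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem~\ref{thm:4G}]
We may assume that $A,B\in\cC$, for otherwise the left-hand side of \eqref{eq:4G} vanishes. Let $\lambda=\lambda(S)$. By Lemma~\ref{lem:dil}, $p^\lambda((1+\kappa)A)\lesssim p^\lambda(\kappa A)$. So the first case of Lemma~\ref{lem:dich} gives \eqref{eq:alt1} for $p^\lambda$, hence for $p$. The second case is \eqref{eq:alt2}. Finally, Lemma~\ref{lem:dil} with $\mu=\theta$ gives $\rho_b\leq C\rho_a$.
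\end{proof}

We turn to perturbations. For measurable $q\colon\RR\times\RR\to[0,\infty]$ we let $\tp=\sum_{j\geq0}p_j$, where $p_0=\rho_1$ and
\[
p_j(s,x,t,y)=\int_s^t\!\!\int_\RR\rho_1(s,x,u,z)q(u,z)p_{j-1}(u,z,t,y)\,dz\,du.
\]
We use the following case of \cite[Theorem~1.1]{BS}. Suppose that $\rho_1\leq C\rho_a$ with $C\geq1$ and that, for some $\eta\in[0,1)$, $Q\geq0$ and all $s<t$, $x,y\in\RR$,
\begin{equation}\label{eq:N}
\int_s^t\!\!\int_\RR\rho_1(s,x,u,z)q(u,z)\rho_a(u,z,t,y)\,dz\,du\leq[\eta+Q(t-s)]\rho_a(s,x,t,y).
\end{equation}
Then $\tp\leq\big(C/(1-\eta-\varepsilon)\big)^{1+Q(t-s)/\varepsilon}\rho_a$ for $0<\varepsilon<1-\eta$. As in \cite{BS,BBS} we denote
\[
N_h^c(q)=\sup_{s,x}\int_s^{s+h}\!\!\!\int_\RR\rho_c(s,x,u,z)q(u,z)\,dz\,du+\sup_{t,y}\int_{t-h}^t\int_\RR\rho_c(u,z,t,y)q(u,z)\,dz\,du.
\]

\begin{corollary}\label{cor:Kato}
Assume \eqref{eq:C1} and \eqref{eq:C2}. Let $0<a<1$ and $c=a\wedge(1-a)$. If $\lim_{h\to0}N_h^c(q)=0$, then there is $C$ such that
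\begin{equation}\label{eq:tp}
\tp(s,x,t,y)\leq Ce^{C(t-s)}\rho_a(s,x,t,y),\qquad s<t,\quad x,y\in\RR.
\end{equation}
\end{corollary}
\begin{proof}
We argue as in \cite{BS}. By Theorem~\ref{thm:4G} with $b=1$, and since $\rho_a+\rho_{1-a}\lesssim\rho_c$, the left-hand side of \eqref{eq:N} is at most $CN^c_{t-s}(q)\rho_a(s,x,t,y)$. By Chapman--Kolmogorov, $N^c_{t-s}(q)\leq N_h^c(q)(1+(t-s)/h)$. For small $h$ we get \eqref{eq:N} with $\eta<1$.
\end{proof}

\begin{corollary}
Let $X$ be the subordinator with Laplace exponent $u\mapsto(u+\theta)^\alpha-\theta^\alpha$, where $0<\alpha<1$ and $\theta\geq0$. Let $q(u,z)=q(z)$ and
\[
I_r(q):=\sup_{x\in\RR}\int_{|z-x|<r}q(z)|z-x|^{\alpha-1}\,dz\to0\quad\text{as }r\to0.
\]
Then \eqref{eq:tp} holds for every $a\in(0,1)$.
\end{corollary}
\begin{proof}
For $\theta=0$ it is shown in \cite[Section~2]{BBS} that the first supremum in $N_h^c(q)$ is at most $(c^{\alpha-1}/\Gamma(\alpha)+2)I_{h^{1/\alpha}}(q)$. The second supremum obeys the same bound, by reflection. Tempering multiplies $\rho_c$ by at most $e^{c\theta^\alpha(t-s)}$. Thus Corollary~\ref{cor:Kato} applies.
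\end{proof}

For instance, $q(z)=|z|^{\varepsilon-\alpha}$ is admissible for $0<\varepsilon\leq\alpha$.

\section{Necessity of the conditions}\label{sec:nec}

In this section we assume only \eqref{eq:nu} and statement (ii) of Theorem~\ref{thm:4G}, with $\kappa$ and $D$ fixed. We shall prove (iii), which completes the proof of the theorem. No pointwise upper bounds for $f$ are available here, so we test \eqref{eq:4Gf} on averages.

Fix $r$, a point $B$ with $f(B)>0$, a number $v_A>0$ and an interval $J$, and let $y_A$ run through $J$. Suppose that
\begin{itemize}
\item $f((1+\kappa)A)\geq M_1$ for almost all $y_A\in J$;
\item the averages of $f(\kappa A)$ and $f(A+B)$ over $J$ are at most $M_2$ and $M_3$;
\item $\kappa L(A)-L(B)\leq\Theta$ on $J$.
\end{itemize}
By Markov's inequality, $f(\kappa A)\leq3M_2$ and $f(A+B)\leq3M_3$ on a subset of $J$ of positive measure. Hence \eqref{eq:4Gf} yields
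\begin{equation}\label{eq:test}
M_1\leq9D\big(M_2/f(B)+e^\Theta\big)M_3.
\end{equation}

\begin{lemma}\label{lem:jump}
If $y_0>0$ and $v\Sigma\leq y_0^2/32$, then $f(v,y)\geq\frac v2\inf_{[y_0/2,3y_0]}k$ for almost all $y\in[y_0,2y_0]$.
\end{lemma}
\begin{proof}
Let $E=[y_0/2,3y_0]$, and let $Y^*$ be $Y_v$ minus the sum of its jumps with size in $E$. We have $v\int_Ek\leq1/8$, $|\EE Y^*|\leq y_0/16$ and $\operatorname{Var}Y^*\leq y_0^2/32$. So $\PP(|Y^*|>y_0/2)\leq9/64$. The event of exactly one jump with size in $E$ contributes at least $e^{-1/8}\,v\,(55/64)\inf_Ek$ to $f(v,y)$.
\end{proof}

\begin{lemma}\label{lem:Sigma}
$\Sigma$ is a bounded function of $r$.
\end{lemma}
\begin{proof}
Let $V(r)=\int_0^ry^2n(y)\,dy$ and $K(r)=V(r)/(r^3n(r))$. By \eqref{eq:k}, $\Sigma\asymp K(r)$. Suppose that $K$ is unbounded, and let $\varepsilon>0$ be small. We first find a sequence of scales $r$ along which
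\begin{equation}\label{eq:seq}
\Sigma\to\infty\qquad\text{and}\qquad n(\varepsilon r)\geq\varepsilon^{-5/2}n(r).
\end{equation}
Given $r$, let $r'$ be the first of $r,\varepsilon r,\varepsilon^2r,\dots$ with $n(\varepsilon r')\geq\varepsilon^{-5/2}n(r')$, and let $r'=0$ if there is none. Then $n(y)\leq C_\varepsilon(r/y)^{5/2}n(r)$ for $r'<y\leq r$, and so $V(r)-V(r')\leq2C_\varepsilon r^3n(r)$. If $K(r)>2C_\varepsilon$, it follows that $r'>0$. Since $r'^3n(r')\leq r^3n(r)$, we get $K(r')\geq K(r)-2C_\varepsilon$. This gives the sequence. All limits below are taken along it, with $\varepsilon$ fixed.

Put $\Lambda=\log\Sigma$, $\eta=\Lambda^{-2}$ and $w=1/(2\Sigma\Lambda)=\Sigma^{-1+o(1)}$. We call a jump \emph{large} if it is at least $\eta$, and we let $Y'$ be $Y$ minus the sum of its large jumps. By \eqref{eq:k}, $\int_\eta^\infty(1+u^2)k\lesssim\Lambda^{2d}$. Hence the expected number of large jumps up to time $w$ is $\Sigma^{-1+o(1)}$, and $\int_0^\eta u^2k\sim\Sigma$. Since $\Lambda\eta\to0$, for $\sigma>0$ and $s\in\RR$ we have
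\[
\frac1\Lambda\log\EE e^{s\Lambda Y'_{\sigma w}}=\frac{\sigma w}\Lambda\int_0^\eta(e^{s\Lambda u}-1-s\Lambda u)k(u)\,du-s\sigma w\int_\eta^\infty uk(u)\,du\to\frac{\sigma s^2}4.
\]
By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, $Y'_{\sigma w}$ satisfies the large deviation principle with speed $\Lambda$ and rate function $y^2/\sigma$. Thus
\begin{equation}\label{eq:LDP}
\PP(y_1<Y'_{\sigma w}<y_2)=\Sigma^{-y_1^2/\sigma+o(1)},\qquad0<y_1<y_2\leq\infty.
\end{equation}

We apply \eqref{eq:test} with $v_A=\kappa\varepsilon^2w/2$, $v_B=w-v_A$ and $J=[\varepsilon,2\varepsilon]$. For small $\varepsilon$ we have $\varrho:=(1-\varepsilon/2)^2/(1-\kappa\varepsilon^2/2)<1$. By \eqref{eq:LDP} there is $y_B\in(1-\varepsilon/2,1)$ with $f(B)\geq\Sigma^{-\varrho+o(1)}$. We determine the other quantities in \eqref{eq:test}.

By Lemma~\ref{lem:jump} and \eqref{eq:seq} we may take $M_1=c\,\varepsilon^2w\,\varepsilon^{-5/2}=c\,\varepsilon^{-1/2}w$, with $c$ independent of $\varepsilon$.

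By \eqref{eq:LDP}, $\PP(Y_{\kappa v_A}>\kappa\varepsilon)\leq\Sigma^{-1+o(1)}+\Sigma^{-2+o(1)}$, the first term accounting for large jumps. So we may take $M_2=\Sigma^{-1+o(1)}$, and then $M_2/f(B)\to0$.

To find $M_3$ we note that $y_B+J\subset(1+\varepsilon/2,\infty)$ and split the event $\{Y_w\in y_B+J\}$ according to the large jumps.
\begin{itemize}
\item With no large jump its probability is at most $\Sigma^{-(1+\varepsilon/2)^2+o(1)}$.
\item With two or more it is at most $\Sigma^{-2+o(1)}$.
\item With exactly one, smaller than $1/2$, we need $Y_w'>1/2$, which gives at most $\Sigma^{-5/4+o(1)}$.
\item With exactly one, at least $1/2$, we get at most $\varepsilon w\sup_{u\geq1/2}k(u)$.
\end{itemize}
The first three bounds are $o(w)$. So eventually we may take $M_3=Cw$, with $C$ independent of $\varepsilon$.

Finally, for small $\varepsilon$ we have $\kappa v_A\leq v_B$ and $0\leq y_B-\kappa y_A\leq1$. Since $H\geq0$ and $\beta\geq-1$, we may take $\Theta=1$.

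In the limit \eqref{eq:test} gives $c\,\varepsilon^{-1/2}\leq9eDC$, which is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem~\ref{thm:4G}]
Suppose that (iii) fails. By Lemma~\ref{lem:scal}, $H/(1+\theta r)\to\infty$ along a sequence of scales. For small $\varepsilon>0$ we take $v_B=\varepsilon$, $v_A=\varepsilon/(2\kappa)$ and $J=[1,2]$. By Lemma~\ref{lem:Sigma} and Chebyshev's inequality, $\PP(|Y_\varepsilon|\leq1/2)\geq1/2$. So there is $y_B\in[-1/2,1/2]$ with $f(B)\geq1/2$. Chebyshev's inequality also allows $M_2=M_3=C\varepsilon$, and Lemma~\ref{lem:jump} allows $M_1=c\varepsilon$. Furthermore,
\[
\kappa L(A)-L(B)\leq\Theta:=-\varepsilon H/2+(2\kappa+1)(1+\theta r)\to-\infty.
\]
Now \eqref{eq:test} yields $\varepsilon\lesssim\varepsilon^2$, a contradiction for small $\varepsilon$.
\end{proof}

\section{The optimal constant}\label{sec:opt}

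In this section we assume \eqref{eq:C1} and \eqref{eq:C2}. We denote by $D(a,b)$ the least constant in \eqref{eq:4G}.

\begin{theorem}\label{thm:opt}
{\rm(a)} For all $0<a<b$ we have $D(a,b)\geq b/(b-a)$. If $\rho_{b-a}$ is replaced by $\rho_c$ with $c>b-a$, then \eqref{eq:4G} fails for every $D$.

{\rm(b)} If $\theta=0$, then there is $\kappa_0>0$, depending on $\nu$, such that
\[
D(a,b)=\frac b{b-a}\qquad\text{whenever}\quad1<b/a\leq1+\kappa_0.
\]
\end{theorem}

We need three lemmas. The first is a uniform Edgeworth expansion.

\begin{lemma}\label{lem:edge}
Uniformly in $r$ with $\beta\leq1$, $v\geq1$ and $y\in\RR$,
\[
\sqrt{2\pi\Sigma v}\,f(v,y)=e^{-y^2/(2\Sigma v)}+O\big((1+|y|)/v\big).
\]
\end{lemma}
\begin{proof}
The moments $\Sigma_j=\int u^jk$, $j=2,3,4$, are comparable with $1$. Taylor's formula gives, for $|z|$ less than a small constant,
\[
\EE e^{izY_v}=e^{-v\Sigma z^2/2}\big(1-iv\Sigma_3z^3/6\big)+O\big((vz^4+v^2z^6)e^{-cvz^2}\big).
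\]
In the Fourier inversion formula the error term contributes $O(v^{-3/2})$. By \eqref{eq:Re}, so do the remaining $z$. The cubic term contributes a bounded multiple of $v\int z^3\sin(zy)e^{-v\Sigma z^2/2}\,dz=O(|y|v^{-3/2})$.
\end{proof}

In the next two lemmas $\theta=0$, so that $\beta=-1$ and $H\asymp\Sigma\asymp1$. For $\xi\in\cC$ we let $I(\xi)=\sup_{\mu>0}\ell_\mu(\xi)$. This function is nonnegative and homogeneous of degree one. If $I(\xi)>0$, then the supremum is attained. In the coordinates at the maximizer we have $\xi=\co w0$ and $I(\xi)=wH$.

\begin{lemma}\label{lem:decay}
Let $\theta=0$. There is $c>0$ such that $p^\mu(s\xi)\lesssim s^{-c}p^\mu(\xi)$, uniformly in $s\geq1$, $\mu>0$ and $\xi\in\cC$.
\end{lemma}
\begin{proof}
Let $\Phi(\lambda)=\lambda\psi'(\lambda)-\psi(\lambda)$, which equals $rn(r)H$ by \eqref{eq:coord}. Then
\[
\chi:=\lambda\Phi'(\lambda)/\Phi(\lambda)=\lambda^2\psi''(\lambda)/\Phi(\lambda)=\Sigma/H,\qquad1\lesssim\chi\leq2,
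\]
the last inequality because $e^u-1-u\geq u^2/2$. For $\xi=(t,x)$ and $s>0$ we put $\lambda=\lambda(s\xi)$, $Z=2st\Phi(\lambda)$ and $g(s)=\lambda\,(Z\wedge Z^{-1/2})$. By Lemma~\ref{lem:dens} and \eqref{eq:conc}, $p(s\xi)\asymp g(s)e^{-sI(\xi)}$. Since $\ell_\mu\leq I$, we get $p^\mu(s\xi)/p^\mu(\xi)\lesssim g(s)/g(1)$ for $s\geq1$.

Differentiating the equation $x=tm(\lambda)+1/(s\lambda)$ we obtain, with $\omega=\chi Z/2$,
\[
\frac{d\log\lambda}{d\log s}=-\frac1{1+\omega},\qquad\frac{d\log Z}{d\log s}=1-\frac\chi{1+\omega}.
\]
Where $Z\leq1$, the logarithmic derivative of $\lambda Z$ is $(\omega-\chi)/(1+\omega)\leq-\chi/4$. That of $\lambda Z^{-1/2}$ is $-1/2+(\chi/2-1)/(1+\omega)\leq-1/2$. Hence $s^cg(s)$ decreases for some $c>0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\theta=0$. There is $C_1\geq1$ such that for all $r,v>0$ and $y\in\RR$,
\begin{equation}\label{eq:two}
2\pi\Sigma f(v,0)^2\,(v+C_1)\geq1\geq2\pi\Sigma f(v,y)^2\,(v+|y|/H-C_1).
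\end{equation}
\end{lemma}
\begin{proof}
For $v$ larger than a constant $v_0$, the first inequality follows from Lemma~\ref{lem:edge}. For $v\leq v_0$, Lemma~\ref{lem:decay} gives $f(v,0)\gtrsim f(v_0,0)\gtrsim1$, which suffices.

In the second inequality we may assume that $v+|y|/H>C_1$, with $C_1$ large. Let $M\geq1$. If $y^2\geq Mv$, then $|y|\geq1$, and Lemma~\ref{lem:dens} gives
\[
f(v,y)^2(v+|y|)\lesssim v^2(v+|y|)/y^6\leq2M^{-2}.
\]
We fix $M$ so large that this settles the case. If $y^2<Mv$, then $v$ is large. By Lemma~\ref{lem:edge},
\[
2\pi\Sigma vf(v,y)^2\leq\exp\big\{\big(-y^2/\Sigma+C(1+|y|)\big)/v\big\}.
\]
We multiply this by $(v+|y|/H-C_1)/v\leq\exp\{(|y|/H-C_1)/v\}$. For large $C_1$ the resulting exponent is negative for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) Fix $r<1/\theta$, so that $H>0$. Let $\kappa'>\kappa$, $A=\co w0$, $B=\kappa'A$ and $w\to\infty$. Then $e^{\kappa L(A)-L(B)}$ tends to $0$ exponentially fast. By \eqref{eq:4Gf} and Lemma~\ref{lem:edge},
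\[
D^2\geq\frac{(1+\kappa)(1+\kappa')}{\kappa\kappa'}.
\]
Letting $\kappa'\to\kappa$ we get $D\geq(1+\kappa)/\kappa=b/(b-a)$. If $\rho_{b-a}$ is replaced by $\rho_c$ with $c=\kappa'a$, then the same $A$ and $B$ give $p((1+\kappa)A)\lesssim p((1+\kappa')A)$. This is false, because $p(sA)\asymp w^{-1/2}e^{-swH}$ for fixed $s$.

(b) Below $\kappa\leq1$, the constants do not depend on $\kappa$, and $A,B\in\cC$. With $D=(1+\kappa)/\kappa$, the alternatives \eqref{eq:alt1} and \eqref{eq:alt2} become
\begin{align}
p((1+\kappa)A)\,p(B)&\leq p(\kappa A)\,p(S),\label{eq:a1}\\
p((1+\kappa)A)&\leq\kappa^{-1}p(S).\label{eq:a2}
\end{align}
By Lemma~\ref{lem:decay}, $p^\lambda((1+\kappa)A)\lesssim\kappa^cp^\lambda(\kappa A)$. So for small $\kappa$, \eqref{eq:a1} holds whenever $p^\lambda(B)\lesssim p^\lambda(S)$ for some $\lambda$. Let $I_0=4C_1\sup_rH$.

Assume first that $I(S)\leq I_0$. In the coordinates at $\lambda(S)$ we have $S=\co w1$ and $wH-1\leq I_0$, so $w\lesssim1$. If $v_B+y_B^2\geq(1+w)/4$, then $f(B)\lesssim f(S)$ by \eqref{eq:key}, and \eqref{eq:a1} holds. Otherwise $L(B)$ and $L(S)$ are bounded, and $f((1+\kappa)A)\lesssim f(S)$ as in Lemma~\ref{lem:dich}. Then \eqref{eq:ratio} gives \eqref{eq:a2} for small $\kappa$.

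Now let $I(S)>I_0$. We use the coordinates in which $S=\co w0$, so that $L(S)=I(S)=wH$. Here $w\geq4C_1$, and $f(S)\asymp w^{-1/2}$ by \eqref{eq:two}. We write $B=\co vy$ and fix $\varepsilon\in(0,1/2)$ so small that $v+y^2<\varepsilon w$ implies $L(B)=vH-y\leq I(S)/2$. If $v+y^2\geq\varepsilon w$, then $f(B)\lesssim w^{-1/2}$ by Lemma~\ref{lem:dens}, and \eqref{eq:a1} holds.

It remains to treat the case when $v+y^2<\varepsilon w$ and \eqref{eq:a2} fails. Then $v_A\geq w/2$, so $f((1+\kappa)A)\lesssim w^{-1/2}\lesssim f(S)$. By \eqref{eq:ratio}, $(1+\kappa)L(B)-\kappa L(S)\geq\log(1/\kappa)-C$. For small $\kappa$ this yields
\begin{equation}\label{eq:gain}
v-y/H\geq\tau w+T,\qquad\text{where}\quad\tau=\frac\kappa{1+\kappa},\quad T=c\log\frac1\kappa.
\end{equation}
We also have $I(A)\geq L(A)\geq I(S)/2$. Let $\mu$ maximize $\ell_\mu(A)$. In the coordinates at $\mu$ we have $A=\co{w'}0$, with $w'\geq2C_1$ and $w'\gtrsim w$. Since $L(A)\leq\ell_\mu(A)$, the bounds \eqref{eq:two} at $\mu$ give
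\[
\frac{f((1+\kappa)A)^2}{f(\kappa A)^2}\leq\frac{p^\mu((1+\kappa)A)^2}{p^\mu(\kappa A)^2}\leq\frac{\kappa w'+C_1}{(1+\kappa)w'-C_1}\leq\tau+\frac Cw.
\]
By \eqref{eq:two} and \eqref{eq:gain}, $f(B)^2/f(S)^2\leq(w+C_1)/(\tau w+T-C_1)$ once $T>C_1$. Therefore
\[
\left[\frac{f((1+\kappa)A)f(B)}{f(\kappa A)f(S)}\right]^2\leq\frac{\tau w+C}{\tau w+T-C_1}.
\]
For small $\kappa$ we have $T\geq C+C_1$, and \eqref{eq:a1} follows.
\end{proof}

The restriction on $b/a$ in (b) cannot be dropped, as the next result shows.

\begin{corollary}\label{cor:order}
For the $\alpha$-stable subordinator, $0<\alpha<1$, uniformly in $0<a<b$,
\[
D(a,b)\asymp\Big(\frac ba\Big)^{1-\alpha}\frac b{b-a}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:opt} we may assume that $\kappa\geq\kappa_0$, and we need to prove that $D(a,b)\asymp(1+\kappa)^{1-\alpha}$. By scaling, $s\,p(st,sx)=p(s^{1-\alpha}t,x)$. We recall the classical asymptotics of stable densities \cite[Section~14]{Sato}: the positive continuous function $t\mapsto p(t,1)/t$ has a positive limit at $0$, and at infinity it behaves like a power of $t$ times $\exp(-ct^{1/(1-\alpha)})$. Hence it is comparable with a decreasing function, and
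\[
s\,p(s\xi)\lesssim s^{1-\alpha}p(\xi),\qquad s\geq1.
\]
We apply Lemma~\ref{lem:dich} with $\kappa_0$. In its first case, Lemma~\ref{lem:dil} gives \eqref{eq:alt1} with $D\lesssim1$. In the second case,
\[
(1+\kappa)p((1+\kappa)A)\lesssim(1+\kappa)^{1-\alpha}p((1+\kappa_0)A)\lesssim(1+\kappa)^{1-\alpha}p(S).
\]
For the lower bound we take $B=(\varepsilon^\alpha,\varepsilon)$ and let $\varepsilon\to0$. Then $p(B)\to\infty$, so \eqref{eq:4G} gives $(1+\kappa)p((1+\kappa)A)\leq Dp(A)$. Taking $A=(t,1)$ and $t\to0$ we get $D\geq(1+\kappa)^{1-\alpha}$.
\end{proof}

The assumption $\theta=0$ cannot be dropped from (b) either. We see this by computing the constant for the inverse Gaussian subordinator of \cite{BBS}, for which
\[
p(t,x)=(4\pi)^{-1/2}\delta t\,x^{-3/2}e^{-I(t,x)},\qquad I(t,x)=\frac{(\delta t-2\sqrt\theta x)^2}{4x},\qquad t,x>0.
\]

\begin{proposition}\label{prop:IG}
For the inverse Gaussian subordinator with $\delta,\theta>0$ we have $D(a,b)=(1-a/b)^{-2}$ whenever $1<b/a\leq1+e^{-3/4}$.
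\end{proposition}
\begin{proof}
Let $A=a(t_1,x_1)$, $B=a(t_2,x_2)$, $t=t_1+t_2$, $x=x_1+x_2$, $s=x_2/x$ and $\tau=1-a/b$. We write $I_j=I(t_j,x_j)$, $I=I(t,x)$ and $\Delta=I_1+I_2-I$. By \eqref{eq:alt1} and \eqref{eq:alt2}, $D(a,b)=\sup(R_1\wedge R_2)$, where
\[
R_1=\tau^{-1/2}\,\frac{t_2}t\,s^{-3/2}e^{-a\Delta},\qquad R_2=\Big(\frac ba\Big)^{1/2}\,\frac{t_1}t\,(1-s)^{-3/2}e^{aI-bI_1}.
\]
With $y=(\delta t-2\sqrt\theta x)/(2\sqrt x)$ and $z=\delta((1-s)t-t_1)/(2\sqrt x)$ we have
\[
\Delta=\frac{z^2}{s(1-s)},\qquad aI-bI_1=-b(\tau-s)y^2+2byz-\frac{bz^2}{1-s}.
\]
Suppose that $R_1>\tau^{-2}$. Then $s<\tau$ and $a\Delta\leq\frac32\log(\tau/s)\leq\frac32(\tau-s)/s$. Maximizing over $y$ we get $aI-bI_1\leq a\Delta s/(\tau-s)\leq3/2$. Since $1-s>a/b$, it follows that $R_2\leq e^{3/2}(b/a)^2$. This is at most $\tau^{-2}$ for $b/a\leq1+e^{-3/4}$.

Conversely, we fix $t_1$, $t_2$ and $s>\tau$, and let $x\to\infty$. Then $z\to0$ and $y^2\to\infty$, so $R_2\to\infty$ and $R_1\to\tau^{-1/2}s^{-3/2}t_2/t$. It remains to let $t_1\to0$ and $s\to\tau$.
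\end{proof}

\section{Appendix}\label{sec:app}

In this section we prove the two lemmas used in Section~\ref{sec:4G}.

\begin{proof}[Proof of Lemma~\ref{lem:scal}]
We denote
\[
V(s)=\int_0^sy^2n(y)\,dy,\qquad W(s)=\int_0^sy(1\wedge\theta y)n(y)\,dy,\qquad\bar\nu(s)=\int_s^\infty\nu(y)\,dy.
\]
If $r\leq1/(2\theta)$, then $-1\leq\beta\leq-1/2$ and $(e^{-\beta u}-1+\beta u)e^{-u}\asymp(1\wedge u^2)e^{-\theta ru}$. Hence
\[
H\asymp\frac1{rn(r)}\int_0^\infty\Big(1\wedge\frac{y^2}{r^2}\Big)\nu(y)\,dy.
\]
If $r\geq2/\theta$, then $\beta\asymp\theta r$ and $e^{-\beta u}-1+\beta u\asymp\beta u(1\wedge\beta u)$. By \eqref{eq:k},
\[
\frac H\beta\asymp\frac{W(r)}{r^2n(r)}\asymp\frac1{r^2n(r)}\int_{1/\theta}^ryn(y)\,dy.
\]
The remaining $r$ lie in a compact subset of $(0,\infty)$, where $H$ is bounded and \eqref{eq:C1} and \eqref{eq:C2} hold automatically. This proves the equivalence.

Assume (iii). The lower bounds for $\Sigma$ and $H$ follow by integrating over $1\leq u\leq2$. The above comparisons and \eqref{eq:nu} give
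\begin{align*}
V(s)&\lesssim s^3n(s)\lesssim V(s)-V(s/2),&&s>0,\\
\bar\nu(s)&\lesssim s\,n(s)\lesssim\bar\nu(s)-\bar\nu(2s),&&0<s\leq2/\theta,\\
W(s)&\lesssim s^2(1\wedge\theta s)n(s)\lesssim W(s)-W(s/2),&&s>0.
\end{align*}
For the first line note that $V(s)\leq sW(s)$ when $s\geq1/\theta$. For the third, $W(s)=\theta V(s)$ when $s\leq1/\theta$. In particular $\Sigma\lesssim1$. We also see that $V(s/2)\leq(1-c)V(s)$, $\bar\nu(2s)\leq(1-c)\bar\nu(s)$ and $W(s/2)\leq(1-c)W(s)$ in the respective ranges. Iterating, we find $\gamma\in(0,1]$ such that
\begin{gather*}
\int_0^\eta u^2k\leq\frac{V(\eta r)}{r^3n(r)}\lesssim\eta^\gamma,\qquad\quad\int_\eta^{2\eta}k\asymp\frac{\bar\nu(\eta r)}{\bar\nu(r)}\gtrsim\eta^{-\gamma}\quad(\beta\leq1),\\
\int_0^\eta u(1\wedge\beta u)k\leq\frac{W(\eta r)}{r^2n(r)}\lesssim\eta^\gamma\quad(\beta>1).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
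(a) By \eqref{eq:k}, $k(u)\geq k_0(u):=cu^de^{-2u}$, and $k_0$ does not depend on $r$. We write $Y=U+U'$, where $U$ and $U'$ are independent and centered, with L\'evy densities $k_0$ and $k-k_0$. Let $\varphi_v$ be the density of the absolutely continuous part of the law of $U_v$. It is bounded and continuous, because $\widehat{k_0}$ is integrable. We have
\[
f(v,1)\geq\EE\varphi_v(1-U_v'),\qquad\operatorname{Var}U_v'\leq Cv.
\]
By Chebyshev's inequality there is $M$ such that $\PP(|1-U_v'|\leq M\sqrt v)\geq1/2$ for $v\geq1$. By the local limit theorem for the fixed process $U$, there is $v_0\geq1$ such that $\varphi_v\gtrsim v^{-1/2}$ on $[-M\sqrt v,M\sqrt v]$ for $v\geq v_0$. This proves (a) for $v\geq v_0$.

Let $v\leq v_0$. Cantelli's inequality gives $\PP(U_v'\leq1/2)\geq1/(1+4Cv_0)$. So $\PP(-R\leq U_v'\leq1/2)\gtrsim1$ for a large constant $R$. The event that $U$ jumps exactly once gives
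\[
\varphi_v(y)\geq ve^{-v\int k_0}\,k_0\Big(y+v\int uk_0\Big)\gtrsim v,\qquad1/2\leq y\leq1+R.
\]
Thus $f(v,1)\gtrsim v$.

(b) Since $f$ is continuous, it suffices to prove the bound for almost all $y$. Let $\Omega_\eta$ be the event that all jumps of $Y$ up to time $v$ are smaller than $\eta$. Let $\delta\in(0,1]$ be a constant, to be chosen depending on $\varepsilon$. We write $f(v,\cdot)=f_0+f_1$, where $f_0$ and $f_1$ are the densities of $Y_v$ on $\Omega_\delta$ and on its complement.

We first estimate $f_1$. The number $N$ of jumps of size at least $\delta$ is Poisson with mean comparable with $v$, and these jumps have a density $\pi\lesssim1$. By the Rogozin-type inequality of \cite[Theorem~1]{BC}, every probability density on $\RR$ satisfies $\|\pi^{*j}\|_\infty\leq\sqrt{e/j}\,\|\pi\|_\infty$. Hence
\[
\|f_1\|_\infty\lesssim\EE[N^{-1/2};N\geq1]\lesssim v(1+v)^{-3/2}.
\]
The same argument applies to the L\'evy density $e^{\mu u}k(u)$, uniformly in $|\mu|\leq1/2$. By the Esscher transform,
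\[
e^{\mu y}f_1(y)\lesssim v(1+v)^{-3/2}\,\EE e^{\mu Y_v}\leq v(1+v)^{-3/2}e^{Cv\mu^2}.
\]
Taking $\mu=\operatorname{sgn}(y)/(2\sqrt{1+v})$ we get $f_1(y)\lesssim G(v,y)$ for all $v$ and $y$.

We now estimate $f_0$. Let $\eta_j=2^{-j}\delta$. Up to a null set, $\Omega_\delta$ is the union of the events $\Omega_{\eta_j}\setminus\Omega_{\eta_{j+1}}$, $j\geq0$. On the $j$-th event there is a jump with size in $[\eta_{j+1},\eta_j)$. So the Mecke formula \cite[Theorem~4.1]{LP} gives, for Borel sets $E$,
\[
\PP(Y_v\in E,\ \Omega_{\eta_j}\setminus\Omega_{\eta_{j+1}})\leq v\int_{\eta_{j+1}}^{\eta_j}k(u)\,\PP(Y_v+u\in E,\ \Omega_{\eta_j})\,du.
\]
By \eqref{eq:k} it follows that
\begin{equation}\label{eq:f0}
f_0(y)\lesssim v\sum_{j\geq0}\eta_j^{-d}P(\eta_j),\qquad\text{where}\quad P(\eta)=\PP(|Y_v-y|\leq\eta,\ \Omega_\eta).
\end{equation}
If $|\mu|\leq1/\eta$, then $P(\eta)\leq e^{1-\mu y}\,\EE[e^{\mu Y_v};\Omega_\eta]$. Using $e^s-1-s\leq s^2$ for $|s|\leq1$, we obtain
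\begin{equation}\label{eq:Ch}
\log P(\eta)\leq1-\mu y+v\mu^2\int_0^\eta u^2k(u)\,du-v\int_\eta^\infty(1+\mu u)k(u)\,du.
\end{equation}
We claim that for suitable $\delta$ and all $\eta\leq\delta$,
\begin{equation}\label{eq:claim}
\log P(\eta)\leq1-c\,\eta^{-\gamma/2}(v+|y|).
\end{equation}

Let $\beta\leq1$. Since $-(1+\mu u)\leq\mu^2u^2-1/2$, Lemma~\ref{lem:scal}(b) shows that \eqref{eq:Ch} is at most $1-\mu y+v\mu^2\Sigma-cv\eta^{-\gamma}$. Taking $\mu=c'\operatorname{sgn}(y)\eta^{-\gamma/2}$ with small $c'$, we get \eqref{eq:claim} with $\delta=1$.

Let $\beta>1$ and $z:=y+vH/\beta\geq\varepsilon(1+v)$. Since $H\lesssim\beta$, we have $z\gtrsim v+|y|$. By Lemma~\ref{lem:scal}(c) and the inequality $e^{-\beta u}-1+\beta u\leq\beta u(1\wedge\beta u)$,
\[
H/\beta\leq\int_\eta^\infty uk(u)\,du+C\eta^\gamma.
\]
We take $\mu=\eta^{-\gamma/2}$ and use Lemma~\ref{lem:scal}(a). Then \eqref{eq:Ch} is at most $1-\mu z+Cv$. If $\delta^{-\gamma/2}\varepsilon\geq2C$, this does not exceed $1-\mu z/2$, and \eqref{eq:claim} follows.

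In both cases the assumption of (b) implies $v+|y|\gtrsim1$. By \eqref{eq:f0} and \eqref{eq:claim} we conclude that $f_0(y)\lesssim ve^{-c(v+|y|)}\lesssim G(v,y)$.
\end{proof}

\end{document}
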